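\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{nota}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\X}{\mathcal X}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\mgst}{\overline{\mathcal M}_g}
\newcommand{\pdst}{\mathcal P_{d,g}}
\newcommand{\pffun}{\mathcal P^d_f}
\newcommand{\pf}{P^d_f}

\begin{document}

\begin{center}
{\bf\large N\'eron models and multiplication tables\\
of line bundles on stable curves}
\end{center}
\begin{center}
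Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\noindent{\it Abstract.}
We give a short proof of Caporaso's theorem that the stack of balanced
line bundles over $\mgst$ parametrizes N\'eron models of Jacobians,
including the construction of the stack.
A line bundle $L$ is recorded by the table of products of the sections of
$L\otimes\omega^n$ with those of $L^{-1}\otimes\omega^n$.
Blocks of zeros in this table come from subcurves, so that the Basic
Inequality for $L$ is the classical stability condition for a matrix.
This gives a smooth quasiprojective moduli scheme, for which the N\'eron
mapping property is checked directly.
Neither a compactified Jacobian nor Raynaud's theorem is used.

{\small\tableofcontents}

\section{Introduction}

\begin{nota}{\it The problem and the result.}
Let $f:\X\to B$ be a family of stable curves of genus $g$ over a connected
Dedekind scheme with function field $K$. Assume that $\X$ is regular and
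that the generic fiber is smooth. The degree-$d$ Picard variety $\Pic^d_K$
of the generic fiber has a N\'eron model over $B$, and one would like to
obtain all these models, as $f$ varies, from a single object over $\mgst$.

L.~Caporaso showed in \cite{C08} that this is possible when
$(d-g+1,2g-2)=1$. Balanced line bundles of degree $d$ on stable curves form
a smooth Deligne--Mumford stack $\pdst$, the fiber product
$$
\pf=B\times_{\mgst}\pdst
$$
is a scheme, and this scheme is the N\'eron model of $\Pic^d_K$.
The conclusion holds for any $d$, provided the singular fibers of $f$ are
$d$-general. This is Theorem~6.1 of \cite{C08}, the main result of that paper.

We give a new proof of the existence of $\pdst$ and $\pf$
(Theorem~\ref{rep}) and of the N\'eron property (Theorem~\ref{main}).
It covers the $d$-general case, every characteristic, and every $g\geq2$.
The later results of \cite{C08}, on the boundary of a compactification of
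$\pdst$, are not needed for the theorem and are not reproved here.

The idea is the following. Given $L$ on a stable curve $X$, choose bases
$(s_i)$ of $H^0(L\otimes\omega^n)$ and $(s'_j)$ of
$H^0(L^{-1}\otimes\omega^n)$, and form the matrix $(s_is'_j)$. Its entries
lie in $H^0(\omega^{2n})$, which does not depend on $L$, and its rows generate
a copy of $L\otimes\omega^n$. So line bundles are matrices of rank one, up to
row and column operations. Matrices have a good quotient by these operations
as long as they contain no large block of zeros. Now a product of two
sections is zero exactly when one factor vanishes on a subcurve and the
other on the complementary subcurve. By Riemann--Roch, the absence of large
blocks of zeros is then the strict form of the inequality defining balanced
line bundles (Proposition~\ref{key}).

Thus $\pf$ is a locally closed subscheme of a space of matrices; in
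particular it is separated. For the mapping property it remains to extend a
line bundle across a fiber and to twist it until it is balanced. The twist
is found by maximizing a quadratic function.
\end{nota}

\begin{nota}{\it Earlier work.}
The proof in \cite{C08} has three ingredients: the analysis of the
stability of Hilbert points of curves in \cite{Gie} and \cite{C94};
Raynaud's description of the N\'eron model as a quotient of the Picard
scheme \cite{Ray}; and a bijection between balanced multidegrees and degree
classes. M.~Melo and F.~Viviani \cite{MV} follow a similar plan for the
compactified Jacobians of E.~Esteves \cite{Est}. The shortest argument we know
is due to J.~Kass \cite{Kass}. It avoids the combinatorics, but relies on
Raynaud's quotient and on the existence and properness of the moduli
spaces of \cite{Est} or \cite{Sim}; see \cite{Melo} for its use over moduli
stacks of curves. These papers also treat polarizations or singularities that
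we do not consider.

Our argument uses none of these results. Nor does it assume that the Picard
functor is representable, or that N\'eron models exist. Apart from standard
facts on curves, its only input is the quotient of a space of matrices by
row and column operations, that is, the moduli space of stable Kronecker modules
(\cite{Dre}, \cite{King}). We derive this in the appendix from the
general theorems of \cite{GIT}.

Several of the ideas have been used before. G.~Anderson \cite{And}
constructed the Jacobian of a smooth curve from the same
matrices of rank one; there the sections have no zero divisors and no
inequality appears. L.~\'Alvarez-C\'onsul and A.~King \cite{AK} embed moduli of
sheaves in moduli of Kronecker modules by means of a different product,
$H^0(E(n))\otimes H^0(\OO(m-n))\to H^0(E(m))$. Extending line bundles on a
regular total space is a familiar step in Raynaud's theory
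(\cite[9.5]{BLR}, \cite{Hol}). Lemma~\ref{twist} is known
(\cite[Proposition~4.1]{C94}), and our proof of it is in the spirit of the Voronoi
cells of \cite{OS} and of the energy minimization of \cite{BS}.
To our knowledge, Proposition~\ref{key} and the resulting construction of
$\pdst$ are new.
\end{nota}

\begin{nota}{\it Outline.}
Section~\ref{sbal} defines balanced line bundles and produces balanced
twists. Section~\ref{stab} compares the Basic Inequality with stability of
matrices. The schemes $\pf$ and the stack $\pdst$ are constructed in
Section~\ref{srep}, and the main theorem is proved in Section~\ref{sner}.
The appendix concerns only matrices.
\end{nota}

\section{Notation and conventions}

\begin{nota}\label{curves}
Schemes are locally noetherian over an algebraically closed field $k$.
We fix integers $g\geq 2$ and $d$. Until Section~\ref{sner}, the letter $X$
stands for a stable curve of genus $g$ over an algebraically closed
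extension $\kappa$ of $k$, with dualizing sheaf $\omega$ and irreducible
components $C_1,\dots,C_\gamma$.

A {\it subcurve} $Z$ is a union of components; it is {\it proper} if
$Z\neq\emptyset,X$. We write $I_Z$ for its ideal sheaf and $Z'$ for the union of
the other components, and we set
$$
k_Z=\#(Z\cap Z'),\qquad w_Z=\deg_Z\omega,\qquad \lambda_Z=\frac{w_Z}{2g-2}.
$$
We have $I_{Z'}=\OO_Z(-Z\cap Z')$ and $\omega|_Z=\omega_Z(Z\cap Z')$, hence
$\chi(\OO_Z)=(k_Z-w_Z)/2$. For a component $C$ we have $w_C\geq1$ and
$k_C\leq w_C+2\leq 3w_C$.
\end{nota}

\begin{nota}\label{families}
Let $f:\X\to S$ be a family of stable curves of genus $g$. Its base change to
$T\to S$ is $f_T:\X_T\to T$, and $\omega$ also denotes the relative dualizing
sheaf. For $m\geq2$ the sheaf $f_*\omega^m$ is locally free and commutes with
base change, and $\mgst$ is a smooth Deligne--Mumford stack \cite{DM}.

The Picard functor $\Pic_f$ is the \'etale sheaf associated with
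$T\mapsto\Pic\X_T$. The map $\Pic\X_T/\Pic T\to\Pic_f(T)$ is injective, and it is
bijective if $f$ has a section (\cite[8.1/4]{BLR}).
\end{nota}

\begin{nota}\label{neron}
Let $B$ be a connected Dedekind scheme of dimension one with function field
$K$. A smooth separated $B$-scheme $N$ of finite type is the {\it N\'eron model}
of $N_K$ if, for every smooth $B$-scheme $T$, restriction gives a bijection
$\Hom_B(T,N)\to\Hom_K(T_K,N_K)$. This determines $N$ up to a unique
isomorphism.
\end{nota}

\section{Balanced line bundles}\label{sbal}

For a line bundle $L$ on $X$ and a subcurve $Z$, put
$$
e_Z(L)=\deg_ZL-\lambda_Z\deg L .
$$
This is additive in $L$ and in $Z$. Moreover $e_Z(\omega)=0$ and
$e_{Z'}(L)=-e_Z(L)$.

\begin{defi}[{\cite[4.6 and 4.13]{C08}}]\label{bal}
The line bundle $L$ is {\it balanced} if the {\it Basic Inequality}
$$
e_Z(L)\leq k_Z/2
$$
holds for every proper subcurve $Z$, and {\it stably balanced} if all these
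inequalities are strict. The curve $X$ is {\it $d$-general} if every balanced
line bundle of degree $d$ on it is stably balanced. In families, these
conditions are imposed on the geometric fibers.
\end{defi}

Using $Z'$ as well as $Z$, we see that a balanced $L$ satisfies
$|e_Z(L)|\leq k_Z/2$. On a smooth curve every line bundle is stably balanced.

\begin{remark}\label{coprime}
If $(d-g+1,2g-2)=1$, every $X$ is $d$-general. Indeed, if $\deg L=d$ and
$e_Z(L)=k_Z/2$, then $(d-g+1)\lambda_Z=\deg_ZL-(k_Z+w_Z)/2$ is an integer.
So $2g-2$ divides $w_Z$, and $Z$ is not proper.
\end{remark}

\begin{nota}\label{form}
On the group of sums $D=\sum x_iC_i$, with $x_i\in\Z$, consider the symmetric
pairing given by $C_i\cdot C_j=\#(C_i\cap C_j)$ for $i\neq j$ and by
$C_i\cdot X=0$. Then
$$
D\cdot D=-\sum_{i<j}\#(C_i\cap C_j)\,(x_i-x_j)^2 .
$$
In particular $Z\cdot Z=-k_Z$. Since $X$ is connected, the pairing is negative
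definite modulo $\Z X$. When $X$ is a fiber of a regular surface $\X$, we have
$D\cdot Z=\deg_Z\OO_\X(D)$.
\end{nota}

\begin{lemma}\label{twist}
For every line bundle $L$ on $X$ there is a $D$ such that
$e_Z(L)+D\cdot Z\leq k_Z/2$ for all subcurves $Z$.
\end{lemma}

\begin{proof}
The function $q(D)=D\cdot D+2\sum x_ie_{C_i}(L)$ is well defined modulo $\Z X$,
where its quadratic part is negative definite. So it attains a maximum at some
$D$, and then
$$
0\geq q(D+Z)-q(D)=2\bigl(e_Z(L)+D\cdot Z\bigr)-k_Z. 
$$
\end{proof}

\begin{defi}\label{functor}
For a family $f:\X\to S$ of stable curves, $\pffun\subset\Pic_f$ is the
subsheaf of classes that are stably balanced of degree $d$ on all geometric
fibers. The stack $\pdst$ has as objects over $S$ the pairs $(f,\xi)$ with
$f\in\mgst(S)$ and $\xi\in\pffun(S)$; its arrows are the cartesian squares
compatible with $\xi$. Thus
\begin{equation}\label{fiber}
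S\times_{\mgst}\pdst=\pffun .
\end{equation}
\end{defi}

Over $d$-general curves the word ``stably'' can be omitted. There $\pdst$ is
the stack of balanced line bundles with scalar automorphisms removed, as in
\cite[5.11]{C08}. Likewise, a scheme representing $\pffun$ is the coarse moduli
scheme of the balanced Picard functor, called $\pf$ in \cite[5.14]{C08}.

\section{The multiplication table of a line bundle}\label{stab}

\begin{nota}\label{setup}
Fix the positive integers
$$
n=|d|+5,\qquad r=(2n-1)(g-1)+d,\qquad r'=(2n-1)(g-1)-d .
$$
To a line bundle $L$, on a curve or on a family, we attach
$$
A=L\otimes\omega^n,\qquad A'=L^{-1}\otimes\omega^n .
$$
On $X$ we always have $\chi(A)+\chi(A')=r+r'$, while $\chi(A)=r$ if and only if
$\deg L=d$. Riemann--Roch on a subcurve $Z$ gives
$$
\chi(A\otimes I_{Z'})=\deg_ZA-\frac{w_Z}{2}-\frac{k_Z}2
=\lambda_Z\,\chi(A)+e_Z(L)-\frac{k_Z}{2}.
$$
Apply this also to $L^{-1}$ and $Z'$. Since $e_{Z'}(L^{-1})=e_Z(L)$ and
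$\lambda_Z+\lambda_{Z'}=1$, we obtain, for $L$ of degree $d$,
\begin{equation}\label{identity}
\frac{\chi(A\otimes I_{Z'})}{r}+\frac{\chi(A'\otimes I_{Z})}{r'}
=1+\Bigl(\frac1r+\frac1{r'}\Bigr)\Bigl(e_Z(L)-\frac{k_Z}2\Bigr).
\end{equation}
\end{nota}

\begin{lemma}\label{vanish}
Let $L$ be balanced of degree $d$ on $X$. Then $A$ and $A'$ are globally
generated, and $H^1(A\otimes I_{Z})=H^1(A'\otimes I_{Z})=0$ for every subcurve
$Z$, including the empty one.
\end{lemma}

\begin{proof}
By symmetry we treat only $A$. Put $F=\omega\otimes A^{-1}$. On each component
$C$,
$$
\deg_CF\leq (1-n)w_C+|d|\lambda_C+\frac{k_C}2\leq
\Bigl(1-n+|d|+\frac32\Bigr)w_C\leq-2 .
$$
By Serre duality $H^1(A\otimes I_Z)$ is dual to $H^0(F|_{Z'})$. For a closed point $x$,
the dual of $H^1(A\otimes\mathfrak m_x)$ is $\Hom(\mathfrak m_x,F)$. This is
$H^0(F(x))$ if $x$ is smooth, and $H^0(\nu^*F)$ if $x$ is a node and $\nu$ is the
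normalization at $x$. All three line bundles have negative degree on every
component, so they have no nonzero sections.
\end{proof}

\begin{defi}\label{stable}
Let $m$ be an $r\times r'$ matrix with entries in a $\kappa$-vector space $W$,
viewed as a bilinear map $\kappa^r\times\kappa^{r'}\to W$. It is {\it stable} if
\begin{equation}\label{block}
\frac{\dim U}{r}+\frac{\dim U'}{r'}<1
\end{equation}
for every pair of subspaces $(U,U')$ with $m(U,U')=0$, other than
$(\kappa^r,0)$ and $(0,\kappa^{r'})$.
\end{defi}

Taking $U'=\kappa^{r'}$ shows that the rows of a stable matrix are linearly
independent over $\kappa$. The same holds for the columns.

\begin{prop}\label{key}
Let $L$ be a line bundle on $X$, and let $s_1,\dots,s_r\in H^0(A)$ and
$s'_1,\dots,s'_{r'}\in H^0(A')$. The following are equivalent.
\begin{enumerate}[(a)]
\item $L$ is stably balanced of degree $d$, and $(s_i)$, $(s'_j)$ are bases of
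$H^0(A)$, $H^0(A')$.
\item The $s_i$ generate $A$, the $s'_j$ generate $A'$, $H^1(A)=H^1(A')=0$, and
the matrix $(s_is'_j)$, with entries in $H^0(\omega^{2n})$, is stable.
\end{enumerate}
\end{prop}

\begin{proof}
Assume (a). By Lemma~\ref{vanish} only stability needs proof. Let
$U\subset H^0(A)$ and $U'\subset H^0(A')$ be subspaces with $U\cdot U'=0$; we may
assume that both are nonzero. Let $Z$ be the union of the components on which
some section in $U$ is not identically zero. Then $U$ vanishes on $Z'$ and,
the components being integral, $U'$ vanishes on $Z$. Hence $Z$ is proper, and
$$
U\subset H^0(A\otimes I_{Z'}),\qquad U'\subset H^0(A'\otimes I_Z).
$$
By Lemma~\ref{vanish} the left side of \eqref{block} is at most that of
\eqref{identity}. The latter is less than $1$, because $e_Z(L)<k_Z/2$.

Assume (b). The rows and the columns of the matrix are independent, so the
$s_i$ are independent and so are the $s'_j$. Thus $r\leq h^0(A)=\chi(A)$ and
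$r'\leq h^0(A')=\chi(A')$. As $\chi(A)+\chi(A')=r+r'$, equality holds in both
cases. So $\deg L=d$, and we have two bases. For a proper subcurve $Z$ take
$U=H^0(A\otimes I_{Z'})$ and $U'=H^0(A'\otimes I_Z)$. Their product is zero, and by
global generation neither is the whole space of sections. Therefore
\eqref{block} holds. Since $\chi\leq h^0$, identity \eqref{identity} gives
$e_Z(L)<k_Z/2$.
\end{proof}

\section{Balanced Picard schemes as spaces of matrices}\label{srep}

The group $GL_r\times GL_{r'}$ acts on $r\times r'$ matrices by
$m\mapsto a\,m\,{}^ta'$. Let $G$ be its quotient by the subgroup
$\Gm=\{(t,t^{-1})\}$, which acts trivially. We use the following classical fact
(\cite{Dre}, \cite{King}); a proof is recalled in the appendix.

\begin{prop}\label{kronecker}
Let $W$ be a vector bundle on $S$, and let $M\to S$ be the scheme of
$r\times r'$ matrices with entries in $W$. The stable matrices are the geometric
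points of an open subscheme $M^s\subset M$, and there is a $G$-torsor $M^s\to Q$
with $Q$ quasiprojective over $S$.
\end{prop}

\begin{thm}\label{rep}
For every family $f:\X\to S$ of stable curves, $\pffun$ is represented by a
smooth quasiprojective $S$-scheme $\pf$. Hence $\pdst$ is a smooth
Deligne--Mumford stack, and $\pdst\to\mgst$ is representable by schemes, smooth,
separated and of finite type.
\end{thm}

\begin{proof}
By \eqref{fiber} it is enough to prove the first sentence. Apply
Proposition~\ref{kronecker} to $W=f_*\omega^{2n}$. A $T$-point of $M$ is a matrix
$m$ with entries in $H^0(\X_T,\omega^{2n})$. Consider the conditions:
\begin{enumerate}[(1)]
\item the $2\times2$ minors of $m$ are zero in $H^0(\X_T,\omega^{4n})$;
\item the entries of $m$ generate $\omega^{2n}$.
\end{enumerate}
The first is closed, being the vanishing of sections of the vector bundle
$f_{T*}\omega^{4n}$. The second is open, since $f$ is proper.

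Given such an $m$, let $A\subset(\omega^{2n})^{\oplus r'}$ be the subsheaf generated
by its rows $s_1,\dots,s_r$. Where $m_{ij}$ is a generator, the row $s_i$ is nowhere
zero, and $s_h=(m_{hj}/m_{ij})s_i$ for all $h$. So $A$ is a line subbundle, and its
formation commutes with base change. Put $L=A\otimes\omega^{-n}$. The $j$-th
projection $A\to\omega^{2n}$ is a section $s'_j$ of $A'$, and $m_{ij}=s_is'_j$.
By (2) the $s'_j$ generate $A'$.

Conversely, take a line bundle $L$ on $\X_T$ with generating sections $s=(s_i)$ of
$A$ and $s'=(s'_j)$ of $A'$. The matrix $(s_is'_j)$ satisfies (1) and (2), and $s'$
embeds $A$ in $(\omega^{2n})^{\oplus r'}$, taking $s_i$ to the $i$-th row. Thus
matrices satisfying (1) and (2) are the same as isomorphism classes of such
triples $(L,s,s')$.

Let $Y\subset M^s$ be the locally closed subscheme defined by (1), (2) and the open
condition that $H^1(A)$ and $H^1(A')$ vanish on the fibers. By
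Proposition~\ref{key}, together with cohomology and base change,
$$
Y(T)=\left\{(L,s,s')\ :\
\begin{array}{l}
L\text{ is stably balanced of degree $d$ on }\X_T,\\
s,\ s'\text{ are bases of }f_{T*}A,\ f_{T*}A'
\end{array}\right\}\Big/\cong .
$$
For any stably balanced $L$ of degree $d$, Lemma~\ref{vanish} shows that
$f_{T*}A$ and $f_{T*}A'$ are locally free of ranks $r$ and $r'$ and commute with
base change. So bases exist locally on $T$, and any two choices differ by an
element of $GL_r\times GL_{r'}$. It follows that $\pffun$ is the quotient $Y/G$ in
the category of \'etale sheaves.

On the other hand, $Y$ is an invariant open subscheme of an invariant closed
subscheme of $M^s$. It therefore descends to a locally closed subscheme
$\pf\subset Q$, and $Y\to\pf$ is a torsor under the smooth group $G$. Hence $\pf$
represents $Y/G=\pffun$, and it is quasiprojective over $S$.

It remains to check smoothness. Let $T$ be the spectrum of an Artin local
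ring over $S$, and let $T_0\subset T$ be defined by an ideal $J$ of square zero.
A line bundle on $\X_{T_0}$ lifts to $\X_T$, because $H^2(\X_T,J\OO_{\X_T})=0$. The
lift has the same geometric fiber, and bases of the direct images lift as well.
So $Y$ is smooth over $S$, and so is $\pf$.
\end{proof}

The next two remarks are not used in the proof of the main theorem.

\begin{remark}
If $(d-g+1,2g-2)=1$ there is a Poincar\'e bundle, by the usual weight argument
(compare \cite[5.5]{C08}). The universal bundle $L$ on $\X_Y$ is linearized for
$GL_r\times GL_{r'}$. With a suitable choice of sign, $\Gm$ acts on it with weight
$1$. The determinants of $f_{Y*}A$ and $f_{Y*}(A\otimes\omega)$ then have weights
$r$ and $r+2g-2$. These are coprime, because $r\equiv d-g+1$ modulo $2g-2$.
After tensoring with suitable powers of the two determinants, $L$ has weight
zero and descends to $\X\times_S\pf$. By \ref{families}, $\pf(T)$ is then the set of
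balanced line bundles of degree $d$ on $\X_T$ modulo $\Pic T$. For $g\geq3$, the
universal automorphism-free curve gives in this way the fine moduli scheme
$P^d_g$ of \cite[5.3]{C08}.
\end{remark}

\begin{remark}
The scheme $Q$ is open in a projective $S$-scheme $\overline Q$ whose formation
commutes with base change (\ref{quotient}). These schemes form a stack projective
over $\mgst$. The closure of $\pdst$ in it is a Deligne--Mumford
compactification of $\pdst$, representable over $\mgst$. We do not study its
boundary.
\end{remark}

\section{The N\'eron mapping property}\label{sner}

\begin{thm}[{Caporaso, \cite[Theorem~6.1]{C08}}]\label{main}
Let $B$ and $K$ be as in \ref{neron}, and let $f:\X\to B$ be a family of stable
curves of genus $g\geq2$ with regular total space and smooth generic fiber.
Suppose that the singular geometric fibers of $f$ are $d$-general, as is always
the case when $(d-g+1,2g-2)=1$.
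\begin{enumerate}[(i)]
\item The scheme $\pf=B\times_{\mgst}\pdst$ is the N\'eron model of $\Pic^d_K$.
\item If $f$ has a section, then $\pf$ is isomorphic to the N\'eron model of the
Jacobian $\Pic^0_K$.
\end{enumerate}
\end{thm}

\begin{proof}
A section gives an isomorphism $\Pic^d_K\cong\Pic^0_K$, so (ii) follows from (i).

By Theorem~\ref{rep}, $\pf$ is smooth, separated and of finite type over $B$. Its
generic fiber is $\Pic^d_K$, since $\X_K$ is smooth. Let $T$ be smooth over $B$
and let $u_K:T_K\to\Pic^d_K$ be a $K$-morphism. As $\pf$ is separated and $T$ is flat,
$u_K$ has at most one extension to $T$. The same is true on any scheme \'etale
over $T$. Local extensions therefore glue, and we may work \'etale locally on $B$
and on $T$. So we can assume that:
\begin{itemize}
\item $f$ has a section, and is smooth away from one closed point $b\in B$;
\item the components $C_i$ of the fiber $X$ over $b$ are geometrically irreducible;
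\item $T$ is affine, and $T_b$ is irreducible or empty.
\end{itemize}

Since $f$ has a section, $u_K$ is given by a line bundle on $\X_{T_K}$
(\ref{families}). The scheme $\X_T$ is smooth over $\X$, hence regular. Taking the
closure of a divisor, we extend our line bundle to a line bundle $\LL$ on $\X_T$.
Its relative degree is locally constant on $T$, hence equal to $d$.

The degree of $\LL$ on $C_i\times t$ is the same for all geometric points $t$ of
$T_b$. Lemma~\ref{twist} therefore gives a single divisor $D=\sum x_iC_i$ on $\X$
such that $\LL\otimes\OO_\X(D)$ is balanced over all these points (if $T_b$ is empty,
take $D=0$). It is stably balanced there because $X$ is $d$-general, and over the
other points of $T$ because the fibers are smooth. It thus defines a
$B$-morphism $T\to\pf$. Since $D$ does not meet the generic fiber, this morphism
extends $u_K$.
\end{proof}

\section{Appendix}

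We recall the proof of Proposition~\ref{kronecker}. Suppose first that
$S=\Spec k$. The reductive group $\Gamma=PGL_r\times PGL_{r'}$ acts on the projective
space $\PP$ of lines in $M$, and a power of $\OO(1)$ is linearized. Let $\PP^s$ be the
open set of properly stable points. We use the following results of \cite{GIT},
which hold in any characteristic by the appendices to that book.
\begin{itemize}
\item A point lies in $\PP^s$ if and only if, for each nontrivial one-parameter
subgroup, it has a nonzero coordinate of negative weight (Theorem~2.1).
\item The action on $\PP^s$ is proper (Corollary~2.5). It has a geometric quotient
$Q$, which is open in the projective spectrum $\overline Q$ of the ring of invariants
(Theorem~1.10).
\item If $\Gamma\times\PP^s\to\PP^s\times\PP^s$ is a closed immersion, then
$\PP^s\to Q$ is a $\Gamma$-torsor (Proposition~0.9).
\end{itemize}

\begin{nota}{\it The points of $\PP^s$ are the stable matrices.}
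In suitable bases, a one-parameter subgroup acts on $m_{ij}$ with weight
proportional to $\alpha_i+\beta_j$, where $\alpha_1\leq\dots\leq\alpha_r$ and
$\beta_1\leq\dots\leq\beta_{r'}$ are rational and $\sum\alpha_i=\sum\beta_j=0$.

Suppose that $m\neq0$ is not stable. In suitable bases its upper left $p\times q$
block is zero, with $p,q\geq1$ and $p/r+q/r'\geq1$. Take $\alpha_i=p/r-1$ for
$i\leq p$ and $\alpha_i=p/r$ for $i>p$, and define $\beta_j$ likewise from $q$ and
$r'$. This subgroup is nontrivial, and every entry outside the block has
nonnegative weight. So $m\notin\PP^s$.

Now suppose that $m$ is stable and that its entries of negative weight are zero.
If $\alpha_i+\beta_j<0$, the upper left $i\times j$ block is zero, so that
$i/r+j/r'<1$. Hence the step functions $\alpha(t)=\alpha_{\lceil rt\rceil}$ and
$\beta(t)=\beta_{\lceil r't\rceil}$ satisfy
$$
\alpha(t)+\beta(1-t)\geq0\qquad(0<t<1).
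$$
The left side has integral zero, so it vanishes outside a finite set. As
$\beta(1-t)$ is right continuous, it equals $-\alpha(t^+)$ for all $t$. The
inequality now says that the nondecreasing function $\alpha$ has no jumps.
Therefore $\alpha=\beta=0$, and $m\in\PP^s$.
\end{nota}

\begin{nota}{\it Stabilizers.}\label{stabilizers}
Let $m$ be stable, and let $a$ and $c$ be square matrices, of ranks $p$ and $q$,
such that $am=mc$. Then $m$ vanishes on the two pairs
$(\ker{}^ta,\operatorname{im}c)$ and $(\operatorname{im}{}^ta,\ker c)$, whose dimensions
are $(r-p,q)$ and $(p,r'-q)$. The corresponding left sides of \eqref{block} add up
to $2$. So one of the pairs is $(\kappa^r,0)$ or $(0,\kappa^{r'})$, and $a$, $c$ are both
zero or both invertible. Subtracting an eigenvalue of $a$ from both, we find that
$a$ and $c$ are the same scalar. Since the equation $am=mc$ is linear, the same
holds for its solutions in any $\kappa$-algebra. Thus the stabilizer of $m$ in $G$
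is trivial as a group scheme, and so is the stabilizer of its class in $\Gamma$.
\end{nota}

\begin{nota}{\it The quotient.}\label{quotient}
By \ref{stabilizers}, each nonempty geometric fiber of the proper map
$\Gamma\times\PP^s\to\PP^s\times\PP^s$ is one reduced point. So this map is a closed
immersion, and $\PP^s\to Q$ is a $\Gamma$-torsor. The group $G$ is an extension of
$\Gamma$ by the homotheties of $M$, hence $M^s\to Q$ is a $G$-torsor.

Finally, $GL(W)$ commutes with $G$ and acts linearly on the ring of invariants.
For a vector bundle $W$ on an arbitrary $S$, we can therefore use its transition
functions to glue the products of $M^s\to Q\subset\overline Q$ with the open sets of a
trivializing cover. An ample line bundle on $\overline Q$ glues with them. This
proves Proposition~\ref{kronecker}.\qed
\end{nota}

\end{document}
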